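\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{say}[prop]{}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Af}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}

\title[A Compactification of the Space of Maps]{A Compactification of the Space of Algebraic Maps from a Curve to a Flag Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

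\begin{document}

\begin{abstract}
For every flag variety $X$ and every degree, we compactify the space of maps from $\PP^1$ to $X$ by a smooth projective scheme over $\ZZ$ whose boundary has relative simple normal crossings. For maps to $\PP^n$ of degree at least $2g-1$, we show that such a compactification exists for all families of curves of genus $g$ if and only if $g\le 2$. We also treat nondegenerate maps from a general curve of any genus.
\end{abstract}

\maketitle

\section{Introduction}

Fix a flag variety $X=G/P$, a smooth projective curve $C$ and an effective curve class $\beta$ on $X$. The space $\Mor_\beta(C,X)$ of algebraic maps is an open subset of the projective scheme $Q_\beta$ of quasimaps, in which base points are allowed. The multidegree $\theta$ of the base divisor is called the defect. It satisfies $0\le\theta\le\beta$ and stratifies $Q_\beta$.

When $C=\PP^1$ and $X=\PP^n$, the scheme $Q_d$ is a projective space. Hu, Lin and Shao \cite{HLS} proved, in characteristic zero, that blowing up the closures of the boundary strata, largest defect first, gives a smooth projective variety $M_d$ whose boundary has simple normal crossings. Shao \cite{Shao} proved the analogous theorem for Grassmannians, starting from the Quot scheme; see also \cite{HS}. As far as we know, the construction has not been extended to other targets or to positive genus. The latter extension is posed as a problem in \cite{HLS}. This paper takes up both.

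Here is the plan of the construction. For general $X$ the scheme $Q_\beta$ is singular, and we do not use determinantal ideals. Near a point of defect $\theta$ with unobstructed underlying map, $Q_\beta$ is smooth over a zastava space $Z^\theta$, which is a weighted cone. The key point is that the filtration of functions by weight does not depend on the map to $Z^\theta$. It therefore defines a global weighted blowup. This blowup replaces the cone by the complement of its vertex, where the defect is smaller, and induction applies. Let $\cM_\beta$ be the result of performing it once for each $0<\theta\le\beta$.

\begin{theo}\label{main:zero}
Let $X$ be any flag variety, $\beta$ any effective class, and $S$ any noetherian base, for instance $\Spec\ZZ$ or a field of any characteristic. Take $C=\PP^1$.
\begin{enumerate}
\item $\cM_\beta$ is a smooth proper stack over $S$ with finite diagonalizable stabilizers. The complement of $\Mor_\beta(\PP^1,X)$ is a relative simple normal crossings divisor $\bigcup_{0<\theta\le\beta}D_\theta$, and $D_\theta\cap D_\eta=\emptyset$ unless $\theta\le\eta$ or $\eta\le\theta$.
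\item If $X$ is cominuscule, each step is an ordinary blowup along a smooth center, and $\cM_\beta$ is a smooth projective scheme. For $X=\PP^n$ it is the space $M_d$ of \cite{HLS}.
\item For every $X$, the space $\Mor_\beta(\PP^1,X)$ has a $G\times\PGL_2$-equivariant compactification by a smooth projective $S$-scheme whose boundary is a relative simple normal crossings divisor.
\end{enumerate}
\end{theo}

Part (2) covers Grassmannians, quadrics, Lagrangian Grassmannians, spinor varieties and the two exceptional cominuscule varieties. Part (3) follows from (1) and Bergh's destackification \cite{Bergh}.

In positive genus we take $X=\PP^n$. For $d\ge 2g-1$ the space of maps is smooth over the base of any family of curves of genus $g$. One would like a compactification that works for all such families. The next theorem says exactly when there is one.

\begin{theo}\label{main:genus}
Let $C\to S$ be a family of smooth projective curves of genus $g$. Let $n,d\ge1$ with $d\ge 2g-1$.
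\begin{enumerate}
\item If $g\le2$, the successive blowup of $Q_d$ along the closures of the boundary strata is smooth and projective over $S$. The complement of $\Mor_d(C,\PP^n)$ in it is a relative simple normal crossings divisor.
\item Suppose $g\ge3$, the base $S$ is connected and of finite type over $\mathbb C$, and some but not all fibers are hyperelliptic. Then $\Mor_d(C,\PP^n)$ is not the complement of a relative simple normal crossings divisor in any smooth proper $S$-scheme.
\end{enumerate}
\end{theo}

There is still a positive result in every genus. A curve is \emph{Petri} if $H^0(L)\otimes H^0(\omega\otimes L^{-1})\to H^0(\omega)$ is injective for every line bundle $L$. A general curve is Petri \cite{Gieseker}.

\begin{theo}\label{main:petri}
Let $C$ be a Petri curve over an algebraically closed field, and let $n,d\ge1$. The space of nondegenerate maps $C\to\PP^n$ of degree $d$ has a smooth projective compactification with simple normal crossings boundary. It is a bundle of spaces of complete collineations over a successive blowup of the variety of linear series $G^n_d(C)$. For $n=1$ it compactifies all of $\Mor_d(C,\PP^1)$.
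\end{theo}

Over a field of characteristic zero, the mere existence of a good compactification of a smooth variety follows from Hironaka's theorem. What is gained here is a direct construction, valid in all characteristics and in families. Stable maps give another compactification with normal crossings \cite{FP,Campbell}, but it is a stack whose stabilizers need not be tame in small characteristic.

Several ideas below come from earlier work. Zastava spaces, their contracting action and their role as local models are due to Drinfeld, Finkelberg--Mirkovi\'c \cite{FM} and Braverman--Finkelberg--Gaitsgory--Mirkovi\'c \cite{BFGM}. Section \ref{sec:local} proves the form of their results that we need over a general base. The induction on cones is modeled on MacPherson--Procesi \cite{MP}. We present weighted blowups as torus quotients, following \cite{QR,Wl}. Lian \cite{Lian} used complete collineations to study nondegenerate maps from a general curve. Kallel and Milgram \cite{KM} showed how the Brill--Noether loci enter the topology of spaces of maps, and this is the mechanism behind Theorem \ref{main:genus}(2).

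One case is not covered. For a single general curve of genus $g\ge3$ and $n\ge2$, we do not give an explicit compactification that also contains the degenerate maps.

All schemes are noetherian, and points are geometric points.

\section{Conventions and Terminology}

\begin{say}\label{group}
We write $X=G/P$, with $G$ split reductive over $\ZZ$, with connected center and simply connected derived group. Every flag variety arises in this way. See \cite{Jantzen} for the facts recalled here. Let $o\in X$ be the base point and $U$ the unipotent radical of the opposite parabolic. We take the roots of $U$ to be positive, and let $I$ index the simple roots among them. Let $L_i$, $i\in I$, be the fundamental line bundles, and set $V_i=H^0(X,L_i)^\vee$. Then $X\subset\prod_i\PP(V_i)$, and $o=([v_i])$ for primitive vectors $v_i$. A tuple $s=(s_i)$ with $s_i\in V_i\otimes R$ is \emph{admissible} if it satisfies the multihomogeneous equations of $X$.

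Let $\rho$ be a cocharacter that pairs to $1$ with the simple roots in $I$ and to $0$ with the others. We call $X$ \emph{cominuscule} if $1$ is the only weight of $\rho$ on $\Lie U$. After a shift, $\rho$ gives gradings $V_i=\bigoplus_{m\ge0}V_{i,m}$ with $V_{i,0}=\ZZ v_i$. Let $\sigma_i:V_i\to\ZZ$ be the coefficient of $v_i$. For $t$ in any ring, let $t*$ denote multiplication by $t^m$ on $V_{i,m}$. This preserves admissibility, and for invertible $t$ it is the action of $\rho(t)$ up to scalars. We use the following facts.
\begin{enumerate}
\item The open cell $Uo\cong U$ is the locus where all $\sigma_i$ are nonzero, and $\sigma_i$ is invariant under $U$ and under $t*$.
\item The product $U\times P$ is identified with the open set of $\gamma\in G$ such that $\gamma o\in Uo$.
\item For $u\in U$ and $p\in P$, the conjugates $u_t=\rho(t)u\rho(t)^{-1}\in U$ and $p^t=\rho(t)^{-1}p\rho(t)\in P$ extend to all $t\in\Af^1$, and
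\[
t*(us)=u_t(t*s),\qquad p(t*s)=t*(p^ts).
\]
\end{enumerate}
For $X=\PP^n$ we take $G=\mathrm{GL}_{n+1}$, so that $t*(s_0,\dots,s_n)=(s_0,ts_1,\dots,ts_n)$.
\end{say}

\begin{say}
Let $C\to S$ be a smooth projective family of connected curves, and let $\beta=(d_i)\in\mathbb N^I$. A \emph{family of quasimaps} of degree $\beta$ on an $S$-scheme $Y$ consists of line bundles $\cL_i$ of degree $d_i$ on $C_Y$ and an admissible tuple of sections $s_i$ of $V_i\otimes\cL_i$, none of which vanishes on a whole fiber. These families are represented by a closed subscheme $Q_\beta$ of a product of Quot schemes, which is projective over $S$.

The \emph{defect} of $y\in Y$ is $\theta=(\theta_i)$, where $\theta_i$ is the degree of the zero divisor of $s_i$ on $C_y$. It is upper semicontinuous. The zeros of the $s_i$ are the \emph{base points}. Removing them gives a map $f:C_y\to X$, the \emph{saturation}. The locus of defect $0$ in $Q_\beta$ is $\Mor_\beta(C,X)$.
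\end{say}

\begin{say}
A \emph{test ring} is a complete noetherian local ring $A$ with algebraically closed residue field. Every noetherian local ring has a faithfully flat local map to a test ring. Given a quasimap over $A$, let $R$ be the product of the completed local rings of $C_A$ at the base points of the closed fiber. Trivializing the $\cL_i$ gives an admissible tuple over $R$, the \emph{germ} of the quasimap. Two germs are \emph{equivalent} if they differ by an $A$-isomorphism of the rings $R$, multiplication of each $s_i$ by a unit, and an element of $G(R)$.

Two families on $Y$, possibly with different source curves, are \emph{equivalent} if their germs are equivalent at every point of $Y$ with values in a test ring. Equivalent families have the same defect.
\end{say}

\section{Local Models}\label{sec:local}

\subsection{Zastava spaces and normal forms}

\begin{say}\label{zastava}
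For $\theta\in\mathbb N^I$, let $Z^\theta$ be the affine scheme over $\ZZ$ of admissible tuples $z_i\in V_i[x]$ such that $h_i=\sigma_i(z_i)$ is monic of degree $\theta_i$ and all other components of $z_i$ have degree $<\theta_i$. It carries a family of quasimaps from $\PP^1$. The map $(u,z)\mapsto uz$ identifies $U\times Z^\theta$ with the open subset of $Q_\theta$, for $C=\PP^1$, where $\infty$ is not a base point and is sent into the open cell.

The operation $t*$ gives a nonnegative grading of $\cO(Z^\theta)$. Its fixed locus is the affine space $\Af^\theta$ of tuples $(h_iv_i)$. Points of $\Af^\theta$ have defect $\theta$, and all other points have defect $<\theta$. Let $F_m$ be the ideal spanned by the homogeneous functions of degree $\ge m$. For $m\ge1$ it is supported on $\Af^\theta$.

For $X=\PP^n$, the scheme $Z^\theta$ is the affine space of tuples $(h,r_1,\dots,r_n)$ with $h$ monic of degree $\theta$ and $\deg r_j<\theta$.
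\end{say}

\begin{lemm}\label{normal}
Let $\theta\neq0$, let $h_i\in A[x]$ be monic of degree $\theta_i$, and let $R$ be the completion of $A[x]$ with respect to $h=\prod h_i$. Every admissible tuple $s$ over $R$ with $\sigma_i(s_i)=h_i$ can be written uniquely as $s=uz$ with $u\in U(R)$ and $z\in Z^\theta(A)$.
\end{lemm}

\begin{proof}
We have $R[1/h]=R\oplus R_-$, where $R_-$ consists of the fractions $a/h^m$ with $\deg a<m\deg h$. Let $U(R_-)$ be the kernel of $U(A\oplus R_-)\to U(A)$. The group $U$ has a central series with quotients $\mathbb G_a$. By induction along this series, multiplication
\[
U(R)\times U(R_-)\longrightarrow U(R[1/h])
\]
is bijective.

By \ref{group}(1), $s_i=h_i\,av_i$ for a unique $a\in U(R[1/h])$. Write $a=ua_-$ and set $z=u^{-1}s$. The components of $z_i-h_iv_i$ lie in $R\cap h_iR_-$, so they are polynomials of degree $<\theta_i$. Thus $z\in Z^\theta(A)$.

Conversely, if $z\in Z^\theta(A)$ and $\sigma_i(z_i)=h_i$, then $(z_i/h_i)$ is a point of the open cell over $A\oplus R_-$ with value $o$ at infinity. It therefore comes from $U(R_-)$. Uniqueness now follows from the bijection above.
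\end{proof}

\begin{lemm}\label{degreeone}
If $X$ is cominuscule, then $F_m=F_1^m$.
\end{lemm}

\begin{proof}
The graded ring $\cO(U)$ is generated in degree one, and $U$ is equivariantly embedded in $\prod_i(v_i+V_{i,>0})$. So each coordinate of $uv_i$ in $V_{i,m}$ is a form of degree $m$ in the coordinates of the $uv_j$ in the $V_{j,1}$. Apply this to $(z_i/h_i)$, writing $z_{i,m}$ for the component of $z_i$ in $V_{i,m}$. We find that $h^mz_{i,m}$ is a polynomial in the $h_j$ and the $z_{j,1}$. Dividing by the monic polynomial $h^m$ shows that $\cO(Z^\theta)$ is generated in degrees $0$ and $1$.
\end{proof}

\subsection{Charts}

\begin{defi}
Let $Y$ be of finite type over $S$ and carry a family of quasimaps. Let $y\in Y$ have defect $\theta$. A \emph{chart} at $y$ is a smooth neighborhood $N\to Y$ of $y$ with a morphism $c:N\to Z^\theta$, such that the families pulled back from $Y$ and from $Z^\theta$ are equivalent. We call $Y$ \emph{versal} at $y$ if there is a chart for which $N\to Z^\theta_S$ is smooth.
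\end{defi}

\begin{prop}\label{charts}
Every point has a chart. If the saturation $f$ of $y\in Q_\beta$ satisfies $H^1(C_y,f^*T_X)=0$, then $Q_\beta$ is versal at $y$.
\end{prop}

\begin{proof}
For $\theta=0$ we have $Z^\theta=\Spec\ZZ$, and this is the usual smoothness criterion for maps. Assume $\theta\ne0$, and let $\Sigma\subset C_y$ be the set of base points.

After a smooth base change on $S$, we can translate by an element of $G(S)$ so that $f(\Sigma)\subset Uo$. We can also choose a function $x$ on an open subset of $C$ containing $\Sigma$ that is \'etale over $\Af^1_S$ and injective on $\Sigma$. Indeed, both are nonempty open conditions on parameters in a smooth $S$-scheme.

On $C_y$, the sections $\sigma_i(s_i)$ and $s_i$ now vanish to the same order at each point of $\Sigma$. Over a small affine \'etale neighborhood $N=\Spec A$ of $y$, the divisor of $\sigma_i(s_i)$ splits as $E_i+E_i'$, where $E_i$ is supported on $\Sigma$ at $y$ and $E=\sum E_i$ is disjoint from all the $E'_i$. After shrinking $N$, all base points lie in $E$, and $x$ embeds $E$ in $\Af^1_A$. The image of $E_i$ is then defined by a monic $h_i$ of degree $\theta_i$, and the completion of $C_A$ along $E$ is the ring $R$ of Lemma \ref{normal}. Trivialize $\cL_i$ over $R$ so that $\sigma_i(s_i)=h_i$. The lemma gives $s=uz$, and $z$ is the required morphism $c:N\to Z^\theta$.

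Now let $Y=Q_\beta$ and $H^1(f^*T_X)=0$. We check the infinitesimal criterion for smoothness of $N\to Z^\theta_S$ at $y$. Let $A'\to A$ be a surjection of Artin local rings with residue field $k=k(y)$, whose kernel $J$ is killed by the maximal ideal. Suppose we are given a quasimap $s$ over $A$ deforming $y$, and a lift $z'\in Z^\theta_S(A')$ of its image $z$. Let $R'$, $R$ and $R_k$ be the completions along $\Sigma$ over $A'$, $A$ and $k$. We have $s=uz$ over $R$. Lift $u$ to $u'\in U(R')$. On the affine curve $C_A\setminus\Sigma$, the quasimap is a map to the smooth scheme $X$, so it lifts to a map $f'$ over $A'$.

On the punctured formal neighborhood of $\Sigma$, the maps $f'$ and $u'z'$ differ by a section of $f^*T_X\otimes_kJ$. Changing $f'$ alters this difference by an arbitrary section over $C_y\setminus\Sigma$. Changing $u'$ alters it by an arbitrary section over $\Spec R_k$, because $U$ acts simply transitively on the open cell. The quotient by these two subspaces is $H^1(f^*T_X)\otimes_kJ=0$. So we may arrange that $f'$ and $u'z'$ agree.

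This agreement trivializes $f'^*L_i$ on the punctured neighborhood, in such a way that its tautological section becomes $u'z'_i$. By formal gluing, the line bundles and sections extend over $\Sigma$. We obtain a quasimap over $A'$ lifting $s$. Its image under $c$ is $z'$, by the uniqueness in Lemma \ref{normal}.
\end{proof}

\section{The Defect Filtration}

\subsection{Independence of the chart}

\begin{lemm}\label{key}
Let $A$ be a test ring and $t\in A$. Let $z,z'\in Z^\theta(A)$ have defect $\theta\neq0$ at the closed point, and assume that their germs are equivalent. If $z\in t*Z^\theta(A)$, then $z'\in t*Z^\theta(A)$.
\end{lemm}

\begin{proof}
Both closed points lie in $\Af^\theta$. So the germ of $z$ lives on the $h$-adic completion of $A[x]$, and that of $z'$ lives on the $h'$-adic completion of $A[x']$. Identify both rings with $R$ by means of the equivalence. Then $z'=\epsilon\gamma z$, where $\epsilon$ is a tuple of units and $\gamma\in G(R)$.

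On the closed fiber both saturations are the constant map $o$. Hence $\gamma$ fixes $o$ there, and $\gamma=up$ with $u\in U(R)$ and $p\in P(R)$. Write $z=t*\zeta$. By \ref{group}(3),
\[
z'=u\,(t*s),\qquad s=\epsilon\,p^t\zeta .
\]
By \ref{group}(1), $\sigma_i(s_i)=\sigma_i(z'_i)=h'_i$. Lemma \ref{normal}, in the coordinate $x'$, gives $s=u'\zeta'$ with $\zeta'\in Z^\theta(A)$. Therefore $z'=uu'_t\,(t*\zeta')$. The uniqueness in the same lemma gives $z'=t*\zeta'$.
\end{proof}

\begin{prop}\label{filtration}
Let $\theta\ne0$, and let $Y$ carry a family in which no point has defect $>\theta$. There are unique ideals $\cI_m\subset\cO_Y$, $m\ge1$, supported on the locus of defect $\theta$, with the following property. For all morphisms $N\to Y$ and $c:N\to Z^\theta$ that induce equivalent families,
\[
\cI_m\cdot\cO_N=F_m\cdot\cO_N .
\]
\end{prop}

\begin{proof}
The locus of defect $\theta$ is closed, and it is covered by charts. By smooth descent, it is enough to prove the following: if $c,c':\Spec B\to Z^\theta$ induce equivalent families, then $c'^*(F_m)B\subset c^*(F_m)B$. Symmetry then gives equality.

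Consider the noetherian ring
\[
\widetilde B=\bigoplus_{m\in\ZZ}c^*(F_m)B\,t^{-m}\subset B[t,t^{-1}].
\]
The assignment $\phi\mapsto c^*(\phi)t^{-m}$, for $\phi$ homogeneous of degree $m$, defines a point $\zeta\in Z^\theta(\widetilde B)$ with $c=t*\zeta$. Let $\mathfrak p$ be a prime of $\widetilde B$ containing $t$, and let $A$ be a test ring faithfully flat over $\widetilde B_{\mathfrak p}$. Over $A$, the quasimap $c$ has defect $\theta$ at the closed point, and hence so does $c'$. By Lemma \ref{key}, $c'^*\phi\in t^mA$ for all $\phi\in F_m$.

This holds for every such $\mathfrak p$, and $t$ is a unit at all other primes. So $c'^*\phi\in t^m\widetilde B\cap B=c^*(F_m)B$.
\end{proof}

In particular, the ideals $\cI_m$ depend only on the equivalence class of the family. They are preserved by $G$ and by automorphisms of the curve.

\subsection{Cones}

Versal families suffice in genus zero. In positive genus we need a slightly larger class.

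\begin{defi}
A \emph{cone of degree} $\theta\ne0$ consists of a smooth $S$-scheme $\Lambda$ with a morphism to $\Af^\theta$, and a closed subscheme
\[
K\subset\Lambda\times_{\Af^\theta}Z^\theta
\]
that contains $\Lambda$ and is stable under $t*$. It carries the family pulled back from $Z^\theta$. All points of $K^\circ=K\setminus\Lambda$ have defect $<\theta$.

We define by induction on $\theta$ when $Y$ is \emph{conical} at a point $y$ of defect $\theta$. For $\theta=0$, it means that $Y$ is smooth over $S$ at $y$. For $\theta\ne0$, it means that a smooth neighborhood $N$ of $y$ has a smooth $S$-morphism to a cone $K$ of degree $\theta$, such that the two families on $N$ are equivalent and $K^\circ$ is conical at all its points. We call $Y$ \emph{conical} if it is conical at every point.
\end{defi}

\begin{say}\label{smoothlocal}
This property is local in the smooth topology. If $Y'\to Y$ is smooth and the two families on $Y'$ are equivalent, then $Y'$ is conical at a point if and only if $Y$ is conical at its image.
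\end{say}

\begin{lemm}\label{versal}
If $Y$ is versal at $y$, then it is conical at $y$. For $C=\PP^1$, the scheme $Q_\beta$ is versal at every point.
\end{lemm}

\begin{proof}
The bundle $T_X$ is globally generated, so $H^1(\PP^1,f^*T_X)=0$ for all $f$. The second statement thus follows from Proposition \ref{charts}.

For the first, we use induction on the defect $\theta$ of $y$, the case $\theta=0$ being clear. Take $K=Z^\theta_S$. By \ref{zastava}, $U\times K^\circ$ is open in a space of quasimaps from $\PP^1$. So it is versal, and its defects are $<\theta$. It is conical by induction, and $K^\circ$ is conical by \ref{smoothlocal}.
\end{proof}

\section{Statements of Main Results and Their Proofs}

\subsection{The successive weighted blowups}

\begin{say}\label{construction}
Let $Y$ carry a family of degree $\beta$. List the classes $0<\theta\le\beta$ as $\theta^1,\dots,\theta^\ell$, in such a way that the sum of the coordinates does not increase. Let $Y^{(j)}\subset Y$ be the open subset where the defect is not among $\theta^1,\dots,\theta^j$.

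We construct $Y$-schemes $Y_j$ with an action of $\Gm^j$ and functions $t_1,\dots,t_j$. The open subset $Y_j^*$ where these functions are invertible will be $Y^{(j)}\times\Gm^j$. Start with $Y_0=Y$. Given $Y_j$, let $\cI_m$ be the ideals of Proposition \ref{filtration} on $Y^{(j)}$ for $\theta=\theta^{j+1}$. Let $\cJ_m\subset\cO_{Y_j}$ consist of the functions whose restriction to $Y_j^*$ lies in $\cI_m\cdot\cO_{Y_j^*}$. Set $\cJ_m=\cO_{Y_j}$ for $m\le0$. We define
\[
Y_{j+1}\subset\Spec_{Y_j}\bigoplus_{m\in\ZZ}\cJ_m\,t^{-m}
\]
to be the complement of the common zeros of the $\cJ_mt^{-m}$ with $m>0$. We set $t_{j+1}=t$, and the grading gives the action of the new factor $\Gm$.

Put $\cM_j=[Y_j/\Gm^j]$. Then $\cM_{j+1}\to\cM_j$ is the stack-theoretic Proj of $\bigoplus_{m\ge0}\cJ_m$, that is, the weighted blowup of this filtration \cite{QR,Wl}. Finally, set $\cM(Y)=\cM_\ell$, and let $D_{\theta^j}\subset\cM(Y)$ be defined by $t_j=0$. The complement of these loci is the locus $Y^{(\ell)}$ of defect zero.
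\end{say}

\begin{theo}\label{general}
Assume that $Y$ is conical.
\begin{enumerate}
\item $\cM(Y)$ is smooth over $S$ and proper over $Y$. It has finite diagonalizable stabilizers, and its coarse space is projective over $Y$.
\item The $D_\theta$ form a relative simple normal crossings divisor. If $D_\theta$ meets $D_\eta$, then $\theta$ and $\eta$ are comparable.
\item If $X$ is cominuscule, then $\cM_{j+1}\to\cM_j$ is the ordinary blowup of a center that is smooth over $S$ and is the closure of the stratum of defect $\theta^{j+1}$.
\end{enumerate}
\end{theo}

\begin{proof}
We prove the following statement by induction on $j$.
\begin{quote}
$(*_j)$ Every point of $Y_j$ has a smooth neighborhood $N$ with a smooth $S$-morphism
\[
(c,t_1,\dots,t_j):N\longrightarrow K\times\Af^j .
\]
Here $K$ is conical, with defects in $\{0,\theta^{j+1},\dots,\theta^\ell\}$. On the preimage $N^*$ of $Y_j^*$, the families pulled back from $Y$ and from $K$ are equivalent.
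\end{quote}
For $j=0$, take $K=Y$. Assume $(*_j)$ and set $\theta=\theta^{j+1}$. Fix a point of $Y_j$, with data $N$ and $K$, and let $\kappa$ be its image in $K$. The formation of $\cJ_m$ commutes with flat pullback, so we may compute on $N$.

Suppose first that the defect of $\kappa$ is not $\theta$. By semicontinuity we can shrink $K$ and $N$ so that the defect $\theta$ does not occur. Then $\cJ_m=\cO_N$, and the preimage of $N$ in $Y_{j+1}$ is $N\times\Gm$. So $(*_{j+1})$ holds there, with the same $K$.

Suppose next that the defect of $\kappa$ is $\theta$. Passing to a smooth neighborhood, we may assume that $K$ is a cone of degree $\theta$ with $K^\circ$ conical. By Proposition \ref{filtration}, $\cI_m\cdot\cO_{N^*}=F_m\cdot\cO_{N^*}$. Since $N$ is flat over $K\times\Af^j$, the functions $t_1,\dots,t_j$ are nonzerodivisors on $\cO_N/F_m\cO_N$. Hence
\begin{equation}\label{localJ}
\cJ_m\cdot\cO_N=F_m\cdot\cO_N .
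\end{equation}
The algebra $\cO_K$ is graded, with $\cO_\Lambda$ in degree zero. Sending a function $\phi$ of degree $m$ to $\phi t^{-m}$ gives an isomorphism
\[
\cO_K[t]\cong\bigoplus_{m\in\ZZ}F_m\cO_K\,t^{-m}.
\]
So the spectrum of the right side is $K\times\Af^1$. It maps to $K$ by $(z,t)\mapsto t*z$, and the locus removed in \ref{construction} is $\Lambda\times\Af^1$. By flatness, the preimage of $N$ in $Y_{j+1}$ is
\[
N'=N\times_K(K^\circ\times\Af^1).
\]
This is smooth over $K^\circ\times\Af^{j+1}$. Where $t$ is invertible, the families $t*z$ and $z$ are equivalent. All defects on $K^\circ$ are $<\theta$. Thus $(*_{j+1})$ holds, with $K^\circ$ in place of $K$.

In $(*_\ell)$ the scheme $K$ has defect zero everywhere, so it is smooth over $S$. Therefore $(t_1,\dots,t_\ell):Y_\ell\to\Af^\ell_S$ is smooth. This proves that $\cM(Y)$ is smooth and that the $D_\theta$ have relative simple normal crossings. The function $t_{j+1}$ can vanish only in the second case above, and after that case all defects are $<\theta^{j+1}$. This proves (2).

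By \eqref{localJ}, the algebra $\bigoplus_{m\ge0}\cJ_m$ is finitely generated. So its stack-theoretic Proj is proper over $\cM_j$. The stabilizers of $\cM_{j+1}$ are then finite subgroups of $\Gm^{j+1}$. The coarse space of $\cM_{j+1}$ is the Proj, over the coarse space of $\cM_j$, of the finitely generated algebra of $\Gm^j$-invariants in $\bigoplus_{m\ge0}\cJ_m$. This proves (1).

If $X$ is cominuscule, Lemma \ref{degreeone} and \eqref{localJ} give $\cJ_m=\cJ_1^m$. So the weighted blowup is the ordinary blowup of $\cJ_1$. On $N$, its center is the preimage of $\Lambda$, which is smooth over $\Lambda\times\Af^j$. This proves (3).
\end{proof}

\subsection{Genus zero}

\begin{say}\label{bergh}
We recall Bergh's theorem \cite[Theorem 1.2]{Bergh}. Let $\cM$ be a smooth stack of finite presentation over a quasi-compact scheme $S$, with finite inertia and diagonalizable stabilizers. Suppose that it carries an ordered relative simple normal crossings divisor. Then there is a sequence of blowups along $S$-smooth centers of positive codimension, and of root constructions along components of the divisor, with the following effect. The final coarse space is smooth over $S$. The strict transforms and exceptional divisors form a relative simple normal crossings divisor on it. The sequence is functorial for smooth stabilizer-preserving morphisms.
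\end{say}

\begin{proof}[Proof of Theorem \ref{main:zero}]
By Lemma \ref{versal}, $Q_\beta$ is conical. Set $\cM_\beta=\cM(Q_\beta)$. Theorem \ref{general} gives (1) and the first sentence of (2). The centers used in \cite{HLS} are shown there to be smooth and to be the closures of the strata. They therefore coincide with ours.

For (3), apply \ref{bergh} to $\cM_\beta$ and its nonempty boundary divisors. Let $M_\beta$ be the resulting coarse space. Blowups induce projective morphisms of coarse spaces, and root constructions induce isomorphisms. So $M_\beta$ is a smooth projective $S$-scheme.

The morphisms from $\Mor_\beta(\PP^1,X)$ to $\cM_\beta$ and to $S$ are both smooth and stabilizer-preserving. The sequence attached to $S$ with the empty divisor is empty. By functoriality, no center meets $\Mor_\beta(\PP^1,X)$, and this open set is exactly the complement of the divisor on $M_\beta$.

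The group $H=G\times\PGL_2$ preserves the ideals $\cI_m$. So it acts on $\cM_\beta$ and preserves each $D_\theta$. The action and the projection $H\times\cM_\beta\to\cM_\beta$ are smooth and stabilizer-preserving. By functoriality again, all centers are invariant, and $H$ acts on $M_\beta$.
\end{proof}

\begin{say}
Stabilizers do occur in $\cM_\beta$. For the variety of complete flags in dimension three, $Z^{(1,1)}$ is the hypersurface $y_1y_2=(a_1-a_2)y_3$, where $y_1,y_2,y_3$ have weights $1,1,2$. Its points with $y_1=y_2=0$ and $y_3\neq0$ have stabilizer $\mu_2$.
\end{say}

\subsection{Positive genus}

From now on $X=\PP^n$. If $f$ is given by sections $s_0,\dots,s_n$ of $L$, the Euler sequence and Serre duality give
\begin{equation}\label{euler}
H^1(f^*T_X)^\vee=\ker\Big(H^0(\omega\otimes L^{-1})^{n+1}\xrightarrow{(s_0,\dots,s_n)}H^0(\omega)\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main:petri}]
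Let $Y\subset Q_d$ be the open subset where $s_0,\dots,s_n$ are linearly independent. The sections remain independent when the base points are removed. By \eqref{euler} and the Petri property, $Y$ is versal, and hence conical.

Now $Y$ is a $\PGL_{n+1}$-torsor over the projective scheme $G^n_d(C)$. The centers in Theorem \ref{general}(3) are invariant, so they descend. Thus $\cM(Y)$ is a $\PGL_{n+1}$-torsor over a successive blowup $\widetilde G$ of $G^n_d(C)$. By Theorem \ref{general}, $\widetilde G$ is smooth and projective. The base-point-free series form the complement of a simple normal crossings divisor in it.

Let $\overline{\PGL}_{n+1}$ be the space of complete collineations. It is a smooth projective compactification of $\PGL_{n+1}$, equivariant on both sides, with simple normal crossings boundary \cite{Vainsencher}, \cite[\S6.1]{BK}. The associated bundle
\[
\cM(Y)\times^{\PGL_{n+1}}\overline{\PGL}_{n+1}\longrightarrow\widetilde G
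\]
is smooth and projective. The boundary of the base and the boundary of the fiber together form a simple normal crossings divisor. Its complement is the space of nondegenerate maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:genus}(1)]
By Theorem \ref{general}, it is enough to show that $Q_d$ is conical. Let $y\in Q_d$ have line bundle $L$, base divisor $B$ and saturation $f$. By \ref{smoothlocal}, we may make smooth base changes on $S$ and linear changes of coordinates. Write $\pi$ for the projection from the curve.

If $H^1(f^*T_X)=0$, then $Q_d$ is conical at $y$, by Proposition \ref{charts} and Lemma \ref{versal}. By \eqref{euler}, this applies whenever $L(-B)$ is nonspecial. In genus $\le2$, the only special base-point-free line bundles are $\cO$ and $\omega$. For $g=2$, $L(-B)=\omega$ and $n=1$, we have $H^1(f^*T_X)=H^1(\omega^2)=0$. Two cases remain.

\smallskip
\noindent\emph{Case 1: $g=2$, $n\ge2$ and $L(-B)\cong\omega$.}
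Put $b=\deg B=d-2\ge1$. Choose coordinates so that, at $y$, we have $s_j=0$ for $j\ge2$, and $s_0$ vanishes at each point of $B$ to exactly the order of $B$. The pair $(s_0,s_1)$ is a versal point of the space of quasimaps to $\PP^1$. Let $N_1$ be the neighborhood of this point built in Proposition \ref{charts}, and let $(h,r_1)$ be its smooth chart, with $\deg h=b$.

Since $d\ge2g-1$, the sheaf $\pi_*\cL$ on $N_1$ is a vector bundle of rank $d-1$. Locally we can split it as $\cO s_0\oplus\cO s_1\oplus\mathcal W$. The total space $N$ of $(\pi_*\cL)^{n-1}$ is a smooth neighborhood of $y$. Let $w_j$ be the component of $s_j$ in $\mathcal W$. The family on $N$ is equivalent to $(s_0,s_1,w_2,\dots,w_n)$.

At $y$ we have the exact sequence
\[
0\to H^0(\omega)\to H^0(L)\to H^0(L|_B)\to H^1(\omega)\to0 ,
\]
in which $H^0(\omega)$ is spanned by $s_0$ and $s_1$. So, after shrinking $N_1$, restriction to $\{h=0\}$ identifies $\mathcal W$ with the kernel of a surjective functional $\lambda$ on $\cO_{N_1}[x]/(h)$. For each $p\in B$ we have $H^0(\omega(p))=H^0(\omega)$. Hence, at $y$, the functional $\lambda$ is nonzero on every minimal ideal of $k[x]/(h)$. It follows that $\lambda$ generates the dual of $\cO_{N_1}[x]/(h)$ as a module, near $y$. The coefficient of $x^{b-1}$ is another generator. So there is a unit $\epsilon$ of $\cO_{N_1}[x]/(h)$ such that $\epsilon\mathcal W$ is the space of polynomials of degree $\le b-2$.

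Put $r_j=\epsilon w_j\bmod h$ for $j\ge2$. We obtain a smooth morphism from $N$ to the cone
\[
K=\{(h,r_1,\dots,r_n)\in Z^b_S\mid \deg r_j\le b-2\text{ for }j\ge2\}.
\]
The two families on $N$ are equivalent. Indeed, over the $h$-adic completion, we pass from one to the other by multiplying coordinates by a unit and subtracting multiples of $s_0=h$.

It remains to check that $K^\circ$ is conical, and we show that it is versal. It is smooth over $S$, which settles the points of defect zero. At any other point, the entries have a greatest common divisor $h'$ of degree $b'$ with $0<b'\le b-1$. After a linear change of coordinates, write the entries as $h'a_0,\dots,h'a_n$ with $a_0$ prime to $h'$. The chart $(h',r'_1,\dots,r'_n)$ of Proposition \ref{charts} is given by division with remainder. It sends a first order variation $(\dot s_0,\dots,\dot s_n)$ of the entries to
\[
\dot h'=\dot s_0/a_0,\qquad \dot r'_j=(\dot s_j-a_j\dot h')/a_0\pmod{h'} .
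\]
The tangent space of $K$ contains all tuples of polynomials of degree $\le b-2$. These surject onto $(k[x]/(h'))^{n+1}$, since $b'\le b-1$. So the differential of the chart is surjective, and the chart is smooth.

\smallskip
\noindent\emph{Case 2: $f$ is constant.}
We may assume that $s_0$ has divisor $B$. Let $E$ be the universal divisor over the symmetric product $C^{(d)}$. The open subset of $Q_d$ where $s_0\ne0$ is the total space of $(\pi_*\cO(E))^n$, with fiber coordinates $s_j/s_0$. Choose a function $x$ as in Proposition \ref{charts}, and a neighborhood $\Lambda$ of $B$ in $C^{(d)}$ over which $x$ embeds $E$ as a divisor $\{h=0\}$. Then $\pi_*(\cO(E)/\cO)$ is the bundle of fractions $r/h$ with $\deg r<d$.

Since $R^1\pi_*\cO(E)=0$, the quotient $\pi_*\cO(E)/\cO$ is a subbundle of it, with cokernel $R^1\pi_*\cO$. Hence $K=(\pi_*\cO(E)/\cO)^n$ is a cone of degree $d$ over $\Lambda$. Taking principal parts gives a smooth surjection from $(\pi_*\cO(E))^n|_\Lambda$ to $K$, and the two families are equivalent. The points lying over $K^\circ$ have nonconstant saturation, so we already know that they are conical. By \ref{smoothlocal}, $K^\circ$ is conical.
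\end{proof}

\section{The Topological Obstruction in Higher Genus}

\begin{say}
We now work over $\mathbb C$. Let $\ee(Y)\in\ZZ[\xi]$ be the virtual Hodge polynomial of $Y$ with both variables set equal to $\xi$. It is additive for stratifications, multiplicative for Zariski locally trivial bundles, and invariant under bijective morphisms. If $Y$ is smooth and proper, then $\ee(Y)=\sum_i b_i(Y)(-\xi)^i$. For nonempty $Y$, it has degree $2\dim Y$ and positive leading coefficient.

Suppose that a family over a connected base is the complement of a relative simple normal crossings divisor in a smooth proper family. All intersections of components of the divisor are then smooth and proper over the base, so their fibers have constant Betti numbers. By inclusion and exclusion, $\ee$ is constant on the fibers of the original family. Theorem \ref{main:genus}(2) is therefore a consequence of the following.
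\end{say}

\begin{prop}
Let $C$ be a hyperelliptic curve and $C'$ a nonhyperelliptic curve, both of genus $g\ge3$. For all $n\ge1$ and $d\ge2g-1$,
\[
\ee(\Mor_d(C,\PP^n))\ne\ee(\Mor_d(C',\PP^n)).
\]
\end{prop}

\begin{proof}
For a variety attached to a curve, let $\delta$ denote the value of $\ee$ for $C$ minus its value for $C'$. We call a polynomial \emph{positive} if it is nonzero with positive leading coefficient. Put $\lambda=\xi^2$.

Let $W^r_k\subset\Pic^k$ be the locus where $h^0\ge r+1$. Stratifying $\Pic^k$ by $h^0$ gives
\begin{equation}\label{strat}
\ee(Q_k)=\ee(\PP^n)\sum_{r\ge0}\ee(W^r_k)\lambda^{r(n+1)},\qquad
\ee(C^{(k)})=\sum_{r\ge0}\ee(W^r_k)\lambda^r .
\end{equation}
Macdonald's formula \cite{Macdonald} reads
\[
\sum_k\ee(C^{(k)})T^k=\frac{(1-\xi T)^{2g}}{(1-T)(1-\lambda T)} .
\]
In particular $\delta(C^{(k)})=0$. For $k\ge2g-1$, the scheme $Q_k$ is a projective bundle over $\Pic^k$, so $\delta(Q_k)=0$.

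Now let $k\le2g-2$ and $r_0=\max(0,k-g+1)$. For $r<r_0$ we have $W^r_k=\Pic^k$, so $\delta(W^r_k)=0$. We use the second formula of \eqref{strat} to eliminate the term $r=r_0$ from the first. This gives
\begin{equation}\label{deltaQ}
\delta(Q_k)=\ee(\PP^n)\sum_{r>r_0}\delta(W^r_k)\,\lambda^r\big(\lambda^{rn}-\lambda^{r_0n}\big).
\end{equation}
By Riemann--Roch, $W^r_k\cong W^{r'}_{k'}$, where $r'=r-r_0>0$ and $k'=\min(k,2g-2-k)\le g-1$. If $2r'>k'$, this is empty for both curves, by Clifford's theorem. If $2r'\le k'$, Martens' theorem \cite[IV.5.1]{ACGH} says that it has dimension $k'-2r'$ for $C$, and is empty or of smaller dimension for $C'$. In that case $\delta(W^r_k)$ is positive. So every $\delta(Q_k)$ is zero or positive. Moreover $\delta(Q_2)$ is positive, because of the term $W^1_2$ in \eqref{deltaQ}.

A quasimap is determined by its base divisor and its saturation. Hence $\ee(Q_d)=\sum_k\ee(C^{(d-k)})\,\ee(\Mor_k(C,\PP^n))$. Define $c_m$ by
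\[
\sum_m c_mT^m=\frac{(1-T)(1-\lambda T)}{(1-\xi T)^{2g}} .
\]
Inverting the previous relation, we obtain
\[
\delta(\Mor_d)=\sum_{k\le2g-2}\delta(Q_k)\,c_{d-k}.
\]
For $m\ge1$, the leading term of $c_m$ is $-\binom{2g+m-2}{m-1}\xi^{m+1}$. Since $d\ge2g-1$, every index $d-k$ in the sum is at least $1$. So every nonzero summand has negative leading coefficient, and the summand with $k=2$ is nonzero. Therefore $\delta(\Mor_d)\ne0$.
\end{proof}

\end{document}
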